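\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Cob{\operatorname{Cob}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Map{\operatorname{Map}}
\newcommand\co{\mathrm{co}}
\newcommand\LF{\mathfrak{LF}}
\newcommand\B{\mathfrak B}
\newcommand\D{\mathcal D}
\newcommand\ve{\varepsilon}

\title[Finitely presented loop space models]{Finitely presented models for the loop space homology of a homotopy fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the homotopy fiber of a map $f:K\to L$ of reduced simplicial sets. For $2$-reduced $K$ and $L$, Hess and Levi modeled the chain algebra of $\Omega F$ by a subalgebra of a free algebra. This subalgebra need not be finitely generated, even when $K$ and $L$ are finite. We extend their model to every $f$, with no condition on $\pi_1$ or $\pi_2$. For finite $K$ and $L$ we replace it by an explicit, functorial, finitely presented differential graded algebra, with a number of generators linear in the number of simplices. If $K$ and $L$ are also simply connected, a connected finitely presented model exists precisely when $F$ is simply connected.

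We also prove an analogue of Higman's embedding theorem for differential graded algebras. It provides finitely presented models for all iterated loop spaces of $F$.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this article is to describe the chain algebra of the loops on a homotopy fiber by finitely many generators and relations, with no connectivity hypothesis. We rely on cobar complexes of coalgebras that need not be connected, and on an elementary method for presenting algebras of coinvariants.

Let $f:K\to L$ be a map of reduced simplicial sets, with homotopy fiber $F$. When $K$ and $L$ are $2$-reduced, the cobar constructions $H'$ and $H$ on their normalized chains are Hopf algebras \cite{Ba}, and the Eilenberg--Moore theorem \cite{EM} takes the form
\[
H_*(\Omega F)\cong \operatorname{Cotor}^{H}(\Z,H').
\]
Hess and Levi \cite[Theorem 6.1]{HL} realized this isomorphism multiplicatively on the chain level. They resolved $H'$ by a comodule algebra $E$ and proved that its algebra of coinvariants $\LF(f)$ is weakly equivalent to $C(\Omega F)$. If $K$ and $L$ have $m$ and $n$ nondegenerate simplices of positive dimension, then $E$ is free on $m+2n$ generators. The model itself, however, is only a subalgebra of $E$. It needs infinitely many generators already for $*\to S^3$ (see \cite[Section 6.2]{HL}).

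We strengthen their theorem in three ways.
\begin{enumerate}
\item[(A)] We define $\LF(f)$ for \emph{every} map of reduced simplicial sets and prove that it is naturally weakly equivalent to $C(\Omega F)$ (Theorem \ref{thm:A}).
\item[(B)] For finite $K$ and $L$ we construct a natural quasi-isomorphism from $\LF(f)$ to an explicit, \emph{finitely presented} algebra $\B(f)$, with at most $15m+35n+13$ generators and $O((m+n)^2)$ relations. In the range of \cite{HL}, $3m+7n+13$ generators suffice, and $\B(f)$ contains a natural model that is both finitely presented and connected (Theorem \ref{thm:B}). For finite simply connected $K$ and $L$, a connected finitely presented model exists if and only if $F$ is simply connected (Theorem \ref{thm:sharp}).
\item[(C)] For finite $K$ and $L$, the algebra $C(\Omega^kF)$ has a finitely presented model for \emph{every} $k\geq1$ (Theorem \ref{thm:C}). This follows from a general criterion: a differential graded algebra has a finitely presented model if and only if it has a recursively presented one (Theorem \ref{thm:higman}).
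\end{enumerate}
The general models are $\Z$-graded. Section \ref{subsec:examples} shows that one can dispense neither with negative degrees nor with relations. For $k\geq2$ we do not know whether connected finitely presented models exist in the expected range (Remark \ref{rmk:open}). As in \cite{HL}, our statements concern the product and not the coproduct of $C(\Omega F)$.

Several developments since \cite{HL} are relevant. Hess and Tonks \cite{HT} and Rivera and Zeinalian \cite{RZ} removed simple connectivity from Adams' model of a single loop space. Franz \cite{Fr} and Minichiello, Rivera and Zeinalian \cite{MRZ} did the same for its bialgebra structure, and we take our loop monoid from \cite{MRZ}. Franz, building on Kadeishvili and Saneblidze \cite{KS}, also gave coalgebra models of fiber bundles. A further cobar construction on such a model of $F$ is free, in general on infinitely many generators. We know of no earlier finitely presented model for the chains on a general double loop space.

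The passage to coinvariants of a resolution is the idea of \cite{HL}. Our use of direct sum totalizations for nonconnected coalgebras follows Positselski \cite{Po} and Holstein and Lazarev \cite{HoL}. The presentation in (B) is inspired by Higman's treatment of intersections of finitely generated subgroups \cite{Hi}. Belyaev \cite{Be} proved Higman's embedding theorem for associative algebras. What is new in (C) is that the finitely presented algebra has the \emph{same homology} as the given one.

The main steps are as follows.
\begin{enumerate}
\item We enlarge the cubical loop monoid of a simplicial set so that its edges become invertible up to homotopy (Proposition \ref{prop:monoid}).
\item Over a base whose edges are invertible, the cobar complex computes the homology of homotopy fibers, with no convergence condition (Propositions \ref{prop:fibration} and \ref{prop:invariance}).
\item The coinvariants of a suitable finitely presented comodule algebra form a corner $eBe$ of a finitely presented algebra $B$ (Theorem \ref{thm:corner}).
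\item The complement of a corner can be made contractible by adding two generators (Lemma \ref{lem:cone}).
\end{enumerate}

Section \ref{sec:prelims} sets up cobar complexes and the loop monoid, and Section \ref{sec:cobar} carries out step (2). In Section \ref{sec:path} we construct the resolutions. Section \ref{sec:fp} is purely algebraic and contains steps (3) and (4). The topological theorems are proved in Section \ref{sec:topology}, and two technical proofs are placed in the appendix.

\subsection*{Notation and conventions}
\begin{itemize}
\item A \emph{dga} is a unital, $\Z$-graded ring with a differential of degree $-1$. A \emph{model} of a dga is a dga joined to it by a zig-zag of quasi-isomorphisms. A dga $A$ is \emph{connected} if $A_{<0}=0$ and $A_0=\Z$. It is \emph{finitely presented} if its underlying graded ring has a finite homogeneous presentation.
\item We work over $\Z$. Each quasi-isomorphism in our zig-zags is either shown to be a chain homotopy equivalence or is a map of complexes of free abelian groups, and hence is one. The models therefore remain models after tensoring with any commutative ring.
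\item The Koszul sign rule is in force. The coproduct of algebras is written $\sqcup$, and $TV$ is the free algebra on $V$.
\item Coalgebras are coaugmented and free over $\Z$. Comodules are left comodules, with coaction $\nu(x)=\sum x_{(-1)}\otimes x_{(0)}$, and $N^{\co}=\{x\in N\mid \nu(x)=1\otimes x\}$. A comodule is \emph{contractible} if it has a contracting homotopy that is a comodule map.
\item $C(X)$ denotes normalized chains. The shuffle map is a map of coalgebras \cite{EM}, so the chains on a simplicial monoid form a dg bialgebra. We write $\tau_1X$ for the fundamental category of $X$.
\item Simplicial monoids carry Quillen's model structure, in which fibrations and weak equivalences are those of the underlying simplicial sets \cite[II.4]{Qu}.
\item $G$ is the Kan loop group functor. We represent $\Omega F$ by the homotopy fiber of $Gf$, namely the simplicial group $GK\times_{GL}\Map_*(\Delta^1,GL)$. It is weakly equivalent to the loop group of the base component of $F$.
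\end{itemize}

\section{Preliminaries}\label{sec:prelims}

We first record two criteria for a map of cobar complexes to be a quasi-isomorphism. We then describe the bialgebra that replaces Adams' construction.

\subsection{The cobar complex of a comodule}

\begin{defn}
Let $N$ be a dg comodule over a dg coalgebra $C$. The complexes $C^{\otimes p}\otimes N$, $p\geq0$, form a cosimplicial complex. Its cofaces insert $1$ on the left, apply $\Delta$ to a copy of $C$, or apply $\nu$. The \emph{cobar complex} is the direct sum totalization
\[
\Cob(C;N)=\bigoplus_{p\geq0}s^{-p}(C^{\otimes p}\otimes N).
\]
\end{defn}

The functor $\Cob(C;-)$ is exact, commutes with direct sums and filtered colimits, and sends contractible comodules to contractible complexes. If $C$ is a bialgebra and $N$ a comodule algebra, we have a cosimplicial dga. The Alexander--Whitney product then makes $\Cob(C;N)$ a dga, naturally in $(C,N)$, and $N^{\co}\to\Cob(C;N)$ is a map of dgas.

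\begin{lem}\label{lem:cofree}
If the graded comodule underlying $N$ is a direct summand of a cofree comodule $C\otimes W$, then $N^{\co}\to\Cob(C;N)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The sequence $0\to N^{\co}\to N\to C\otimes N\to\cdots$ is exact. Indeed, for $N=C\otimes W$ it is contracted by applying the counit to the last copy of $C$. Consider a cycle in the totalization of this augmented complex. Its nonzero component with largest $p$ is a cycle for the cosimplicial differential, so we can lower $p$ by subtracting a boundary. After finitely many steps nothing remains.
\end{proof}

Filtrations below are increasing, exhaustive, indexed by $\N$, compatible with all structure maps, and have $\Z$-free quotients. For a set $\Sigma$, a comodule over the coalgebra $\Z\Sigma$ is a $\Sigma$-graded complex, and a bicomodule is a $\Sigma\times\Sigma$-graded complex.

\begin{lem}\label{lem:compare}
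Let $(C,N)\to(C',N')$ be a map of filtered coalgebras and comodules that is the identity on $F_0C=F_0C'=\Z\Sigma$, where $1\in\Sigma$. Suppose that each $\gr_nC\to\gr_nC'$ is a homotopy equivalence of $\Z\Sigma$-bicomodules and that each $\gr_nN\to\gr_nN'$ is a homotopy equivalence of $\Z\Sigma$-comodules. Then $\Cob(C;N)\to\Cob(C';N')$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filtering by total weight, we may replace all objects by their associated graded objects. In a fixed total weight, the number $r$ of coalgebra factors of positive weight is bounded, and the differential does not decrease it. Filter by $r$. Each quotient is a direct sum of complexes of the form
\[
\bigoplus_{p_0,\dots,p_r}(\Z\Sigma)^{\otimes p_0}\otimes\gr_{n_1}C\otimes(\Z\Sigma)^{\otimes p_1}\otimes\cdots\otimes\gr_{n_r}C\otimes(\Z\Sigma)^{\otimes p_r}\otimes\gr_nN,
\]
suitably desuspended. Their differentials involve only the internal differentials and the $\Z\Sigma$-coactions. They are thus dg functors of each of the (bi)comodules $\gr_{n_i}C$ and $\gr_nN$, and so preserve homotopy equivalences.
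\end{proof}

\subsection{A cubical loop monoid}

Put $I^n=(\Delta^1)^n$, and let $X$ be a reduced simplicial set. Its rigidification $\mathfrak CX$ is a simplicial monoid in which each $(n+1)$-simplex $x$ determines a cube $c_x:I^n\to\mathfrak CX$. We use the following standard facts (see \cite{RZ,MRZ}).
\begin{itemize}
\item $\mathfrak CX$ is built by freely attaching, along its boundary, one cube $c_x$ for each nondegenerate $x$ of positive dimension.
\item Up to the order of coordinates, each face of $c_x$ is a product of cubes $c_y$, where the $y$ are faces of $x$.
\item If $x$ is degenerate, then $c_x$ is the unit when $n=0$. Otherwise it factors through a cube $c_z$ of lower dimension.
\end{itemize}
Inverting the $0$-cubes gives a simplicial monoid $\widehat{\mathfrak C}X$, whose vertices form the free group $\Phi$ on the nondegenerate edges of $X$. There is a natural weak equivalence of simplicial monoids $\widehat{\mathfrak C}X\to GX$ \cite[Theorem 1.1 and the discussion preceding it]{MRZ}.

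\begin{defn}\label{defn:M}
Let $M(X)$ be obtained from $\widehat{\mathfrak C}X$ as follows. For each nondegenerate $2$-simplex $x$, with edge $u=c_x:a\to b$, freely attach two edges $u',u'':b\to a$ and two squares. In the first square, one of the two edge paths from the initial to the terminal vertex is $u$ followed by $u'$. In the second it is $u''$ followed by $u$. In both squares the other path is constant.
\end{defn}

This is a functor of $X$: if a map sends $x$ to a degenerate simplex, we send the four new cubes to constant ones.

Write $M=M(X)$. Its \emph{generating cubes} are the attached cubes of positive dimension. A \emph{cell} is a word $g_0c_1g_1\cdots c_rg_r$ with $r\geq0$, $g_i\in\Phi$ and $c_i$ generating cubes. We regard it as a map from a product of cubes to $M$. A simplex of a cube is \emph{interior} if it does not lie in the boundary, that is, if it runs from the initial to the terminal vertex.

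In each simplicial degree, $M$ is the free product of $\Phi$ with the free monoid on the interior simplices of the generating cubes. Every simplex of $M$ therefore comes from a unique interior simplex of a unique cell. Let $M^{(p)}$ be the union of the cells of dimension at most $p$. By the facts above, each $p$-dimensional face of a cell either is a $p$-cell or lies in $M^{(p-1)}$. The same alternative holds for the image of a $p$-cell under a map $M(f)$.

The \emph{fundamental chain} of $I^p$ is the shuffle product of $p$ copies of the $1$-simplex. Let $H(X)\subset C(M)$ be the span of the fundamental chains of the cells, and let $V\subset H(X)$ be the span of those of the generating cubes.

\begin{prop}\label{prop:monoid}
\begin{enumerate}
\item There are natural weak equivalences of simplicial monoids $M(X)\leftarrow\widehat{\mathfrak C}X\to GX$.
\item The category $\tau_1M(X)$ is a groupoid.
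\item $H(X)$ is a natural sub dg bialgebra of $C(M(X))$, with an antipode $S$. As a graded algebra it is $\Z\Phi\sqcup TV$. If $v$ is a generating cube with initial vertex $g_v$, then $\Delta v-g_v\otimes v$ is a sum of terms whose second factor has degree less than $|v|$.
\item For every $f:K\to L$, the inclusion
\[
\Cob\big(H(L);H(K)\big)\longrightarrow\Cob\big(C(M(L));C(M(K))\big)
\]
is a quasi-isomorphism of dgas.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each new edge, together with its square, is attached freely along the inclusion of three sides in $I^2$. That inclusion is anodyne, so $\widehat{\mathfrak C}X\to M$ is a trivial cofibration.

(2) In $\tau_1M$ each $u$ has a left inverse $u'$ and a right inverse $u''$. Hence all generating edges are invertible, and so are their translates by $\Phi$ on either side. Every edge of $M$ lies in a cell and is a composite in $\tau_1M$ of $1$-dimensional faces of that cell. Each such face is constant or is a translate of a generating edge.

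(3) The fundamental chains of the cells are linearly independent and multiply as the cells do. The boundary and the diagonal of a fundamental chain are sums of fundamental chains of faces and of tensor products of such chains, because the shuffle map is a map of dg coalgebras. A $p$-dimensional face that lies in $M^{(p-1)}$ has fundamental chain zero. This proves everything except the existence of $S$.

Let $S_0$ be inversion on $\Z\Phi$ and zero in positive degrees. The convolutions $S_0*\mathrm{id}$ and $\mathrm{id}*S_0$ differ from the convolution unit by maps vanishing in degree $0$. Such maps are locally nilpotent under convolution, so $\mathrm{id}$ is convolution invertible.

(4) Filter $H(X)$ by degree and $C(M)$ by the $C(M^{(p)})$. The latter is a coalgebra filtration, since the front and back faces of a simplex of $I^p$ lie in faces of $I^p$ whose dimensions add up to at most $p$. We have
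\[
\gr_pC(M)=\bigoplus_{p\text{-cells}}C(I^p,\partial I^p).
\]
Each summand is homogeneous for the $\Phi\times\Phi$-grading by first and last vertex, since interior simplices all have the same endpoints. The inclusion of the fundamental chain in each summand is a homotopy equivalence. Now apply Lemma \ref{lem:compare}.
\end{proof}

If $X$ is $2$-reduced, nothing is attached or inverted, and $H(X)$ is Adams' cobar construction with the diagonal of Baues \cite{Ba,MRZ}.

\section{Cobar complexes of simplicial maps}\label{sec:cobar}

Fix a simplicial set $Z$ with base vertex $z_0$. It need not be reduced or connected. For $p:Y\to Z$ put
\[
\mathcal F(Y)=\Cob\big(C(Z);C(Y)\big).
\]
We show that $\mathcal F(Y)$ computes the homology of the homotopy fiber of $p$ whenever $\tau_1Z$ is a groupoid. This additive statement is in the spirit of \cite{Po,HoL}. We give a direct proof, since we need the specific comparison maps.

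\begin{prop}\label{prop:fibration}
If $p$ is a Kan fibration, with fibers $Y_z$, then the inclusion $C(Y_{z_0})\to\mathcal F(Y)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter $C=C(Z)$ by skeleta and $N=C(Y)$ by the preimages of the skeleta. The coaction respects these filtrations. The coalgebra $\gr C$ is $C$ with zero differential, and $\gr_0N=\bigoplus_zC(Y_z)$. It suffices to show that $C(Y_{z_0})\to\Cob(\gr C;\gr N)$ is a quasi-isomorphism.

The coaction, followed by projection to $\gr_0N$, is a map of weight-graded dg comodules
\[
\chi:\gr N\longrightarrow N'=\bigoplus_\sigma\Z\sigma\otimes C(Y_{\ell(\sigma)})\ \subset\ \gr C\otimes\gr_0N .
\]
Here $\sigma$ runs over the nondegenerate simplices of $Z$, and $\ell(\sigma)$ is the last vertex of $\sigma$. The comodule $N'$ is a direct summand of a cofree comodule, and $(N')^{\co}=C(Y_{z_0})$. By Lemmas \ref{lem:cofree} and \ref{lem:compare}, we need only show that $\chi$ is in each weight a homotopy equivalence of complexes graded by the vertices of $Z$.

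In weight $n$ the map $\chi$ is the direct sum, over the nondegenerate $n$-simplices $\sigma$, of maps
\[
C(Y_\sigma,Y_{\partial\sigma})\longrightarrow\Z\sigma\otimes C(Y_{\ell(\sigma)}).
\]
Here $Y_\sigma$ and $Y_{\partial\sigma}$ are the pullbacks of $Y$ to $\Delta^n$ and $\partial\Delta^n$. Both sides are concentrated at the first vertex of $\sigma$. This map is natural for maps over $\Delta^n$, and $Y_\sigma$ is fiber homotopy equivalent to a product \cite[I.10]{GJ}. For a product it is the relative Alexander--Whitney map, which is a homotopy equivalence.
\end{proof}

\begin{prop}\label{prop:invariance}
If $\tau_1Z$ is a groupoid, then $\mathcal F$ sends weak equivalences over $Z$ to quasi-isomorphisms.
\end{prop}

\begin{proof}
Call an inclusion over $Z$ \emph{good} if its relative chains have acyclic cobar complex. Good inclusions are closed under pushouts, transfinite composites and retracts. It is enough to show that horn inclusions are good. For then anodyne maps are good, and any weak equivalence is an anodyne map followed by a trivial fibration, which has an anodyne section.

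Consider $\Lambda^n_k\subset\Delta^n\xrightarrow{p}Z$. The relative chains have as basis the top simplex $\sigma$ and its face $\partial_k\sigma$. If $k>0$, the coaction on both is $x\mapsto p(0)\otimes x$. The comodule is then contractible, and the horn is good.

It follows that $\{n\}\subset\Delta^n$ is good, since $\Delta^n$ is built from its last vertex by filling horns of the form $\Lambda^q_q$. An edge $e:a\to b$ of $Z$ therefore induces
\[
e_*:H_*\mathcal F(a)\longrightarrow H_*\mathcal F(e)\xleftarrow{\ \cong\ }H_*\mathcal F(b).
\]
Degenerate edges induce identities. The three edges of a $2$-simplex satisfy $(e_{02})_*=(e_{12})_*(e_{01})_*$, as one sees by mapping everything to $H_*\mathcal F(\Delta^2)$. We thus have a functor on $\tau_1Z$. Since $\tau_1Z$ is a groupoid, each $e_*$ is invertible, and so $\Lambda^1_0=\{0\}\subset\Delta^1$ is good.

Finally, for $k=0$ and any $n$, the relative chains are given by
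\[
d\sigma=\partial_0\sigma,\qquad\nu(\sigma)=p(0)\otimes\sigma+p(01)\otimes\partial_0\sigma,\qquad\nu(\partial_0\sigma)=p(1)\otimes\partial_0\sigma .
\]
This is a shift of the comodule obtained for $n=1$ from the edge $p(01)$.
\end{proof}

\section{Path objects and coinvariants}\label{sec:path}

In this section we resolve $H(K)$ by a comodule algebra whose coinvariants compute the cobar complex. The construction extends that of \cite[Section 4]{HL}.

\begin{defn}
Let $H$ be a dg bialgebra with antipode $S$. A \emph{split comodule algebra} is a dg $H$-comodule algebra $E$ together with a map of graded comodule algebras $j:H\to E$. We do not require $j$ to commute with the differentials. Put
\[
\rho(x)=\sum jS(x_{(-1)})\,x_{(0)}\qquad(x\in E).
\]
\end{defn}

\begin{lem}\label{lem:split}
The map $\rho$ is a projection of $E$ onto $E^{\co}$, and $E^{\co}\to\Cob(H;E)$ is a quasi-isomorphism of dgas.
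\end{lem}

\begin{proof}
This is the usual argument for Hopf modules. Since $S$ reverses the coproduct, $\nu\rho(x)=1\otimes\rho(x)$. For $a\in E^{\co}$ and $h\in H$ we have $\rho(j(h)a)=\ve(h)a$. For $x\in E$ we have $\sum j(x_{(-1)})\rho(x_{(0)})=x$. Hence $h\otimes a\mapsto j(h)a$ is an isomorphism of graded comodules $H\otimes E^{\co}\to E$, with inverse $(1\otimes\rho)\nu$. Apply Lemma \ref{lem:cofree}.
\end{proof}

For the rest of the section let $H=H(L)$. Tensor products of comodules carry the coaction defined by the product of $H$. Such a tensor product is contractible as soon as one factor is.

\begin{prop}\label{prop:adjoin}
Suppose that $H=H^\circ\sqcup TU$, where $H^\circ$ is a sub dg bialgebra and $U$ is spanned by generating cubes. Let $E^\circ$ be a dg $H$-comodule algebra, and let $j:H^\circ\to E^\circ$ be a map of graded comodule algebras. Form the dga
\[
E=E^\circ\sqcup T(jU\oplus d\,jU)
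\]
by freely adjoining a generator $jv$ and its differential for each generating cube $v\in U$. Then $E$ is a split comodule algebra, and $\Cob(H;E^\circ)\to\Cob(H;E)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The map $j$ extends multiplicatively to $H$. Extend $\nu$ as a map of dgas by $\nu(jv)=(1\otimes j)\Delta v$. The identity $\nu j=(1\otimes j)\Delta$ and the comodule axioms hold on generators, hence everywhere.

Give $E^\circ$ weight $0$, and give $jv$ and $d\,jv$ weight $|v|$. The differential preserves weight. By Proposition \ref{prop:monoid}(3),
\[
\nu(jv)\equiv g_v\otimes jv\qquad\text{and}\qquad\nu(d\,jv)\equiv g_v\otimes d\,jv
\]
modulo terms of lower weight. So weight defines a filtration by dg subcomodules, beginning with $E^\circ$. Each later quotient is a direct sum of tensor products, each having a contractible factor spanned by some $jv$ and $d\,jv$.
\end{proof}

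Let $\D$ be the left adjoint of the forgetful functor from dgas to graded algebras, with unit $j$. The map $(1\otimes j)\Delta$ extends uniquely to a coaction on $\D H$ that is a map of dgas.

\begin{defn}\label{defn:LF}
For a map $f:K\to L$ of reduced simplicial sets, put
\[
E(f)=H(K)\sqcup\D H(L)\qquad\text{and}\qquad\LF(f)=E(f)^{\co},
\]
where $H(L)$ coacts on $H(K)$ through $H(f)$.
\end{defn}

The comodule algebra $E(f)$ is split by $j$ and augmented by the counits, naturally in $f$. In the $2$-reduced case, a triangular change of generators identifies $\D H(L)$ with the path-loop algebra of \cite{HL}. Then $\LF(f)$ is the model of that paper, except that we use left rather than right comodules.

\begin{prop}\label{prop:resolution}
The inclusion $\Cob(H;H(K))\to\Cob(H;E(f))$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We have $\D H=\D(\Z\Phi)\sqcup T(jV\oplus d\,jV)$. By Proposition \ref{prop:adjoin}, it suffices to treat the inclusion of $H'=H(K)$ in $H'\sqcup\D(\Z\Phi)$.

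The algebra $\D(\Z\Phi)$ of universal differential forms has a basis consisting of the elements $g_0\,dg_1\cdots dg_r$ with $g_i\in\Phi$ and $g_1,\dots,g_r\neq1$ \cite[Section 1]{CQ}. The coaction is the grading by $g_0\cdots g_r\in\Phi$. The differential matches each basis element having $g_0\ne1$ with the basis element $dg_0\cdots dg_r$. Thus $\overline\D=\D(\Z\Phi)/\Z$ is a contractible comodule.

Filter the coproduct by the number of factors taken from $\D(\Z\Phi)$. The first stage is $H'$, and the later quotients are the contractible comodules
\[
H'\otimes\overline\D\otimes(H'/\Z)\otimes\overline\D\otimes\cdots\otimes(H'/\Z)\otimes\overline\D\otimes H'.\qedhere
\]
\end{proof}

\section{Finite presentations}\label{sec:fp}

A \emph{corner} of a dga $B$ is a dga of the form $eBe$, where $e$ is an idempotent cycle of degree $0$. We first show that a corner of a finitely presented dga has a finitely presented model. We then exhibit two large classes of such corners.

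\subsection{Contracting the complement of a corner}

Let $A=eBe$ and $e'=1-e$. Consider the matrix ring
\[
\widetilde B=\begin{pmatrix}B&Be'\\ e'B&e'Be'\end{pmatrix},\qquad
\xi=\begin{pmatrix}0&0\\ e'&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}0&e'\\ 0&0\end{pmatrix},
\]
and identify $B$ with its upper left entry. Extend the grading and the differential of $B$ by declaring $\xi$ and $\eta$ to be cycles of degrees $1$ and $-1$. Since $\eta^2=0$, the formula $\widetilde d=d+[\eta,-]$ defines another differential. We always equip $\widetilde B$ with $\widetilde d$. This amounts to replacing the summand $e'B$ of $B$ by the cone on its identity map and taking endomorphisms.

We need the following theorem of Mayr and Ru\v skuc \cite[Corollary 1.2]{MR}: \emph{if $R'$ is a subring of a finitely presented ring $R$ and the abelian group $R/R'$ is finitely generated, then $R'$ is finitely presented.}

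\begin{lem}\label{lem:cone}
\begin{enumerate}
\item The dga $\widetilde B$ is a model of $A$. If $A$ is augmented, then $a\mapsto a+\ve(a)(1-e)$ is an injective map of dgas $A\to\widetilde B$ and a chain homotopy equivalence.
\item If $B$ is finitely presented, then $\widetilde B$ is finitely presented, with two more generators.
\item Suppose that $A$ is connected and augmented, and that $B$ is finitely presented, bounded below and finitely generated over $\Z$ in each degree. Then
\[
\widetilde B^+=\Z\cdot1\oplus\ker\big(\widetilde d:\widetilde B_1\to\widetilde B_0\big)\oplus\widetilde B_{\geq2}
\]
is a connected, finitely presented dga, and $A\to\widetilde B^+$ is a chain homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In $\widetilde B$ we have $\widetilde de=0$ and $\widetilde d\xi=\eta\xi+\xi\eta=1-e$. Multiplication by $\xi$, on the left or on the right, therefore contracts the complexes $(1-e)\widetilde B$ and $e\widetilde B(1-e)$. Their sum $J$ is the kernel of the projection $b\mapsto ebe$ onto $e\widetilde Be=A$. Hence both dga maps
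\[
A\longleftarrow A\times(1-e)\widetilde B(1-e)\longrightarrow\widetilde B
\]
are chain homotopy equivalences. In the augmented case, the stated map is a section of the projection.

(2) Adjoin $\xi$ and $\eta$ to $B$, regarded as a nonunital subring, subject to
\[
\xi=\xi e',\qquad\eta=e'\eta,\qquad\eta\xi=e',\qquad\xi\eta=1-e-e'.
\]
The result is spanned by $B$, $\xi B$, $B\eta$ and $\xi B\eta$, and so maps isomorphically to $\widetilde B$. (We count the idempotents $e$ and $e'$, or summands of them, among the generators of $B$.)

(3) The subgroup $\widetilde B^+$ is a sub dga. As a complex it is the sum of the image of $A$ and of the truncation $\ker(\widetilde d|_{J_1})\oplus J_{\geq2}$. This truncation is contractible because $J$ is. The group $\widetilde B/\widetilde B^+$ is finitely generated, so $\widetilde B^+$ is a finitely presented ring by the theorem just quoted. Passing to homogeneous components of generators, and then of relations, gives a finite homogeneous presentation.
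\end{proof}

\subsection{A presentation for coinvariants}

Let $(E,j)$ be a split comodule algebra over $H$, and put $A=E^{\co}$. Inside $H\otimes E$, the algebra $A$ is the intersection of the two copies $1\otimes E$ and $\nu(E)$ of $E$. The following presentation encodes these two embeddings and the formula for $\rho$.

\begin{defn}\label{defn:B}
Let $B=B(H,E,j)$ be the dga generated by:
\begin{itemize}
\item orthogonal idempotent cycles $e_0,e_1,e_2,e_3$ with sum $1$;
\item the images of unital dga maps $E\to e_1Be_1$, $H\otimes E\to e_2Be_2$ and $E\to e_3Be_3$, written $x\mapsto x^{[1]}$, $z\mapsto z$ and $x\mapsto x^{[3]}$;
\item \emph{arrows} of degree $0$
\[
\alpha\in e_1Be_0,\qquad\beta,\gamma\in e_2Be_1,\qquad\mu\in e_3Be_2,\qquad\omega\in e_0Be_3,
\]
of which $\alpha$, $\beta$ and $\gamma$ are cycles, together with the arrows $d\mu$ and $d\omega$.
\end{itemize}
Writing $\kappa=\mu\beta$, we impose the following relations, for $x\in E$ and $h\in H$, and their differentials:
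\begin{gather}
\beta x^{[1]}=(1\otimes x)\beta,\qquad\gamma x^{[1]}=\nu(x)\gamma,\qquad\kappa x^{[1]}=x^{[3]}\kappa,\label{eq:r1}\\
\mu\,(h\otimes1)=\mu\,(1\otimes jSh),\label{eq:r2}\\
d\kappa=0,\qquad\gamma\alpha=\beta\alpha,\qquad\omega\kappa\alpha=e_0,\qquad\kappa\alpha\omega\kappa=\mu\gamma.\label{eq:r3}
\end{gather}
\end{defn}

\begin{thm}\label{thm:corner}
\begin{enumerate}
\item There is a natural isomorphism of dgas $A\cong e_0Be_0$.
\item If $H$ and $E$ are finitely presented, with $n_H$ and $n_E$ generators, then $B$ is finitely presented, with $3n_E+n_H+11$ generators.
\item If $H$ and $E$ are connected and finitely generated, then $B$ is bounded below and finitely generated over $\Z$ in each degree.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $x\in E$ put $\widehat x=\omega x^{[3]}\kappa\alpha\in e_0Be_0$. By \eqref{eq:r2} and \eqref{eq:r1},
\begin{equation}\label{eq:mu}
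\mu\,(h\otimes x)\,\beta=\mu\,\big(1\otimes jS(h)x\big)\,\beta=\big(jS(h)x\big)^{[3]}\kappa .
\end{equation}
Using \eqref{eq:r3} as well, we obtain
\begin{equation}\label{eq:absorb}
\kappa\alpha\,\widehat x=\kappa\alpha\omega\kappa\,x^{[1]}\alpha=\mu\gamma\,x^{[1]}\alpha=\mu\,\nu(x)\,\beta\alpha=\rho(x)^{[3]}\kappa\alpha .
\end{equation}
Multiplying on the left by $\omega y^{[3]}$ gives $\widehat y\,\widehat x=\widehat{y\rho(x)}$. Since $\widehat1=e_0$, it follows that $\widehat x=\widehat{\rho(x)}$ and that $a\mapsto\widehat a$ is a map of algebras on $A$. It is a chain map, because $\kappa\alpha$ is a cycle and so
\[
d\widehat a=\omega\kappa\alpha\,d\widehat a=\omega\,d(\kappa\alpha\,\widehat a)=\omega\,d\big(a^{[3]}\kappa\alpha\big)=\widehat{da}.
\]
Let $\widehat A$ be its image, and consider the subcomplex
\[
Q=\widehat A+E^{[1]}\alpha\widehat A+(H\otimes E)\beta\alpha\widehat A+E^{[3]}\kappa\alpha\widehat A
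\]
of $Be_0$. It contains $e_0$ and is stable under left multiplication by the idempotents, the three algebras and $\alpha$. It is stable under $\beta$ and $\gamma$ by \eqref{eq:r1} and the relation $\gamma\alpha=\beta\alpha$. It is stable under $\mu$ by \eqref{eq:mu}, and under $\omega$ because $\widehat x\in\widehat A$. The Leibniz rule then shows that it is stable under $d\mu$ and $d\omega$. Therefore $Q=Be_0$, and $e_0Be_0=\widehat A$.

To prove injectivity we let $B$ act on the complex
\[
A\oplus E\oplus(H\otimes E)\oplus E .
\]
The $e_i$ act as the four projections and the three algebras act by left multiplication. The arrow $\alpha$ acts as the inclusion, and
\[
\beta(x)=1\otimes x,\qquad\gamma(x)=\nu(x),\qquad\mu(h\otimes x)=jS(h)\,x,\qquad\omega(x)=\rho(x).
\]
Then $\kappa$ acts as the identity of $E$, and $\mu\gamma$ acts as $\rho$. Relations \eqref{eq:r1} and \eqref{eq:r3} are clear, and \eqref{eq:r2} holds because $S$ reverses products. So we have a map of dgas from $B$ to the endomorphisms of this complex. For $a\in A$, the element $\widehat a$ sends $1\in A$ to $\rho(a)=a$.

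(2) The relations \eqref{eq:r1} for all $x$ follow from those for generators. The same is true of \eqref{eq:r2}. Indeed, if it holds for $h$ and $k$, then
\begin{align*}
\mu\,(hk\otimes1)&=\mu\,(1\otimes jSh)(k\otimes1)=(-1)^{|h||k|}\mu\,(k\otimes1)(1\otimes jSh)\\
&=(-1)^{|h||k|}\mu\,(1\otimes jSk\cdot jSh)=\mu\,(1\otimes jS(hk)).
\end{align*}
The generators are those of three copies of $E$ and one copy of $H$, four idempotents and seven arrows. Apart from the relations listed and those of $E$ and $H$, we need only the idempotent relations and $n_Hn_E$ commutation relations in $H\otimes E$.

(3) The arrows run around the cycle $0\to1\to2\to3\to0$. In a nonzero product of generators, the part between the first and the last visit to $0$ lies in $\widehat A$. So $B$ is spanned by products of at most six arrows and at most seven elements of $E$, $H\otimes E$ and $\widehat A$. These three algebras are connected and finitely generated over $\Z$ in each degree.
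\end{proof}

\subsection{Recursively presented algebras}

\begin{defn}\label{defn:rec}
A dga $A$ is \emph{recursively presented} if there are surjections $a(-,l):\N\to A_l$ for $l\in\Z$, with $a(0,l)=0$ and $a(1,0)=1$, such that each of the conditions
\[
a(p,l)+a(q,l)=a(r,l),\qquad a(p,i)\,a(q,l-i)=a(r,l),\qquad da(p,l)=a(r,l-1)
\]
defines a recursively enumerable set of tuples of indices.
\end{defn}

Every finitely presented dga is recursively presented, as one sees by enumerating the homogeneous polynomials in its generators. Up to weak equivalence the converse also holds.

\begin{thm}\label{thm:higman}
Every recursively presented dga is isomorphic to a corner of a finitely presented dga. Consequently, a dga has a finitely presented model if and only if it has a recursively presented model.
\end{thm}

The first assertion is proved in Section \ref{app:higman}. The second follows from it by Lemma \ref{lem:cone}.

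\section{The loops on a homotopy fiber}\label{sec:topology}

We now combine the preceding sections.

\subsection{The model for an arbitrary map}

\begin{thm}\label{thm:A}
Let $f:K\to L$ be any map of reduced simplicial sets, with homotopy fiber $F$. There is a natural zig-zag of quasi-isomorphisms of dgas between $\LF(f)$ and $C(\Omega F)$. In particular, for every reduced $L$, the dga $(\D H(L))^{\co}$ is a model of $C(\Omega^2L)$.
\end{thm}

\begin{proof}
Write $H=H(L)$ and $M=M(L)$. Factor $M(f)$ functorially in simplicial monoids as a weak equivalence $M(K)\to Y$ followed by a fibration $Y\to M$. Let $N$ be the fiber over $1$. We have natural maps of dgas
\begin{multline*}
\LF(f)\longrightarrow\Cob(H;E(f))\longleftarrow\Cob(H;H(K))\longrightarrow\Cob\big(C(M);C(M(K))\big)\\
\longrightarrow\Cob\big(C(M);C(Y)\big)\longleftarrow C(N).
\end{multline*}
The first three are quasi-isomorphisms by Lemma \ref{lem:split}, Proposition \ref{prop:resolution} and Proposition \ref{prop:monoid}(4). The fourth is a quasi-isomorphism by Proposition \ref{prop:invariance}, since $\tau_1M$ is a groupoid. The fifth is one by Proposition \ref{prop:fibration}.

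Finally, $N$ is the homotopy fiber of $M(f)$. By Proposition \ref{prop:monoid}(1), it is naturally weakly equivalent as a simplicial monoid to the homotopy fiber of $Gf$, which is $\Omega F$. The last assertion is the case $K=*$.
\end{proof}

\subsection{Finite models}

Let $\B(f)$ be the dga $\widetilde B$ obtained from $B=B(H(L),E(f),j)$ and $e=e_0$. It is a functor of $f$.

\begin{thm}\label{thm:B}
Let $K$ and $L$ be reduced simplicial sets with $m$ and $n$ nondegenerate simplices of positive dimension, where $m,n<\infty$. Let $f:K\to L$ have homotopy fiber $F$.
\begin{enumerate}
\item There is a natural injective quasi-isomorphism $\LF(f)\to\B(f)$. Thus $\B(f)$ is a model of $C(\Omega F)$.
\item The dga $\B(f)$ has a presentation with at most $15m+35n+13$ generators and $O((m+n)^2)$ relations. If $K$ and $L$ are $2$-reduced, then $3m+7n+13$ generators suffice.
\item If $K$ is $1$-reduced and $L$ is $2$-reduced, then $\B(f)^+$ is a natural, connected, finitely presented model of $C(\Omega F)$.
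\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{thm:corner}(1), Lemma \ref{lem:cone}(1) and Theorem \ref{thm:A}.

For (2), a nondegenerate edge of $X$ contributes to $H(X)$ two generators $g^{\pm1}$ and two relations. A nondegenerate $2$-simplex contributes five free generators, and a higher one contributes one. The functor $\D$ doubles the generators and the relations. Hence $n_H\leq5n$ and $n_E\leq5m+10n$, while $n_H=n$ and $n_E=m+2n$ in the $2$-reduced case. Apply Theorem \ref{thm:corner}(2), with the list of relations in its proof, and Lemma \ref{lem:cone}(2).

In (3), the generators of $H(K)$ have degree at least $1$ and those of $H(L)$ have degree at least $2$. So $H(L)$, $E(f)$ and $\LF(f)$ are connected. Theorem \ref{thm:corner}(3) and Lemma \ref{lem:cone}(3) apply.
\end{proof}

The numerical bounds in (2) concern $\B(f)$. For $\B(f)^+$ we assert only finiteness.

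If we give up naturality, we can determine exactly when a connected finitely presented model exists for a map of simply connected complexes. We use the following lemma, proved in Section \ref{app:simplicial}.

\begin{lem}\label{lem:simplicial}
A $2$-connected map of finite simply connected complexes is homotopy equivalent to an inclusion $K\subset L$ of finite $1$-reduced simplicial sets with the same $2$-skeleton.
\end{lem}

\begin{thm}\label{thm:sharp}
Let $F$ be the homotopy fiber of a map of finite simply connected complexes. Then $C(\Omega F)$ has a connected, finitely presented model if and only if $F$ is simply connected.
\end{thm}

\begin{proof}
The space $F$ is connected and $H_0(\Omega F)=\Z[\pi_1F]$, so the condition is necessary.

If it holds, the map is $2$-connected, and we may take it to be an inclusion $K\subset L$ as in Lemma \ref{lem:simplicial}. Then $H(L)=H(K)\sqcup TU$, where $U$ is spanned by finitely many cubes of dimension at least $2$. Apply Proposition \ref{prop:adjoin} with $H^\circ=E^\circ=H(K)$. We obtain an augmented split comodule algebra $E$ that is connected and free on finitely many generators, as is $H(L)$.

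By that proposition and Lemma \ref{lem:split}, $E^{\co}$ is a model of $\Cob(H(L);H(K))$. By the proof of Theorem \ref{thm:A}, it is then a model of $C(\Omega F)$. Conclude by Theorem \ref{thm:corner} and Lemma \ref{lem:cone}(3).
\end{proof}

\subsection{Iterated loop spaces}

\begin{thm}\label{thm:C}
Let $F$ be the homotopy fiber of any map of finite reduced simplicial sets, and let $P$ be a finite pointed simplicial set. Then $C(\Map_*(P,\Omega F))$ has a finitely presented model. In particular, so does $C(\Omega^kF)$ for every $k\geq1$.
\end{thm}

\begin{proof}
The groups $(GK)_q$ and $(GL)_q$ are free of finite rank, with computable simplicial operators. A $q$-simplex of the simplicial group $\Map_*(P,\Omega F)$ is a compatible pair of pointed maps
\[
P\wedge\Delta^q_+\to GK\qquad\text{and}\qquad P\wedge\Delta^1\wedge\Delta^q_+\to GL .
\]
It is therefore a finite tuple of reduced words satisfying finitely many decidable equations. Faces, degeneracies and products of such simplices are computable, and degeneracy is decidable. The normalized chains thus have a decidable basis in which the differential and the shuffle product are computable. Hence they form a recursively presented dga, and Theorem \ref{thm:higman} applies. For the last assertion take $P=S^{k-1}$.
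\end{proof}

\subsection{Examples and limitations}\label{subsec:examples}

\begin{ex}
The cubes added in Definition \ref{defn:M} are needed. Take $f:*\to\Delta^2/\partial\Delta^2$ and omit them. Then $H$ is free on a primitive cycle $u$ of degree $1$, and $E$ is free on $ju$ and $w=d\,ju$. The coinvariants in degree $0$ are $\Z[w]$. In degree $1$ they are the sums $\sum c_{ab}w^a(ju)w^b$ with $\sum c_{ab}w^{a+b}=0$, and these are all cycles. The resulting $H_0$ is $\Z[w]$, whereas $H_0(\Omega^2S^2)=\Z[t,t^{-1}]$.
\end{ex}

\begin{ex}
Negative degrees are needed in Theorems \ref{thm:B}(1) and \ref{thm:C}. For the collapse $S^1\vee S^1\to S^1$, the group $\pi_1F$ is free of infinite rank. The ring $H_0(\Omega F)$ is then not finitely generated, so there is no finitely generated model concentrated in nonnegative degrees.
\end{ex}

\begin{ex}
Relations are needed in Theorem \ref{thm:sharp}. If a connected dga $A$ is free on finitely many generators, then $\operatorname{Tor}^A(\Z,\Z)$ is a finitely generated group. For a model of $C(\Omega F)$ this group is $H_*(F)$, which is not finitely generated for $*\to S^3$.
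\end{ex}

\begin{rmk}\label{rmk:open}
The models of Theorem \ref{thm:C} are not functorial, and we give no bound on their size. Suppose that $K$ and $L$ are finite and simply connected and that $F$ is $k$-connected. It is natural to ask whether $C(\Omega^kF)$ has a \emph{connected} finitely presented model. Theorem \ref{thm:sharp} gives a positive answer for $k=1$, which includes the double loop spaces of all finite $2$-connected complexes. We leave the case $k\geq2$ open.
\end{rmk}

\section{Appendix: Technical proofs}

\subsection{Proof of Theorem \ref{thm:higman}}\label{app:higman}

Let $A$ and $a(n,l)$ be as in Definition \ref{defn:rec}. We encode the addition, multiplication and differential of $A$ by finitely many identities between operators.

\emph{Programs.} Fix $k\geq6$, to be taken large. Give $x\in\N^k$ the degree $|x|=x_1-x_2$. Let $s_i:\N^k\to\N^k$ add $1$ to $x_i$, and put $s^x=s_1^{x_1}\cdots s_k^{x_k}$. For $i\geq3$, the \emph{assignments} are the additive maps $z_i$, which sets $x_i$ to $0$, and those that replace $x_i$ by some $x_j$. \emph{Programs} are built from the assignments and the $s_i$ with $i\geq3$ by composition and by forming \emph{loops}
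\[
P^{\#i}(x)=P^{x_i}(z_ix)\qquad(i\geq3).
\]
Programs fix $x_1$ and $x_2$, and so preserve degree.

Meyer and Ritchie \cite{MeR} showed that every primitive recursive function is computed by a program built from assignments, increments and bounded loops. Their loop is obtained from ours by first copying the counter into an unused register. So, given primitive recursive functions $g_1,\dots,g_r$ of $(x_1,x_2,x_3)$, for all large $k$ there is a program
\[
\langle g_1,\dots,g_r\rangle:x\longmapsto(x_1,x_2,g_1,\dots,g_r,0,\dots,0).
\]

For each $l\in\Z$ consider the following three sets of tuples of natural numbers:
\begin{align*}
R^1_l&=\{(p,q,r)\mid a(p,l)+a(q,l)=a(r,l)\},\\
R^2_l&=\{(p,q,r,i,i')\mid a(p,i-i')\,a(q,l-i+i')=a(r,l)\},\\
R^3_l&=\{(p,r)\mid da(p,l)=a(r,l-1)\}.
\end{align*}
They are recursively enumerable, uniformly in $l$, and each contains the zero tuple. There are therefore primitive recursive tuples
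\[
(p_1,q_1,r_1),\qquad(p_2,q_2,r_2,i,i'),\qquad(p_3,r_3)
\]
of functions of $(x_1,x_2,x_3)$ whose values, for fixed $x_1$ and $x_2$, are exactly the elements of $R^1_{|x|}$, $R^2_{|x|}$ and $R^3_{|x|}$ respectively. To construct them, let $x_3$ code a tuple together with a computation verifying its membership, and return the zero tuple if the verification fails. Choose $k$ so that the seven programs in \eqref{eq:table} below exist.

\emph{Operators.} Let $W=\Z[\N^k]$, with zero differential, and consider the complex $A\oplus(W\otimes A)$. Let $e$ and $e'$ be the two projections. The $s_i$ and the programs act on $W\otimes A$ through the first factor and are cycles. Define three further operators of degree $0$:
\begin{align*}
o:A&\to W\otimes A,& b&\mapsto(0,\dots,0)\otimes b,\\
\lambda:W\otimes A&\to A,& x\otimes b&\mapsto a(x_3,|x|)\,b,\\
\psi:W\otimes A&\to W\otimes A,& x\otimes b&\mapsto(x_4,x_5,x_6,0,\dots,0)\otimes a(x_3,|x|-x_4+x_5)\,b.
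\end{align*}
The operator $o$ is a cycle, and $(d\lambda)(x\otimes b)=\big(da(x_3,|x|)\big)b$. Put $z=z_4\cdots z_k$. Let $\delta_j$ be the $j$th basis vector of $\N^k$. The following identities are immediate from the definitions:
\begin{gather}
s_js_{j'}=s_{j'}s_j,\qquad\theta s_j=s^{\theta(\delta_j)}\theta,\quad\theta o=o\quad\text{for assignments }\theta,\label{eq:assign}\\
P^{\#j}s_j=P\,P^{\#j},\qquad P^{\#j}z_j=z_j,\label{eq:loop}\\
\lambda s_1s_2=\lambda,\qquad\lambda s_j=\lambda\quad(j\geq4),\qquad\lambda s_3o=e,\label{eq:lambda}\\
\begin{gathered}
\psi s_4=s_1\psi s_2,\qquad\psi s_5=s_2\psi s_1,\qquad\psi s_6=s_3\psi,\\
\psi s_j=\psi\quad(j\geq7),\qquad\psi z=o\lambda z,
\end{gathered}\label{eq:psi}\\
\begin{gathered}
\lambda\langle p_1\rangle+\lambda\langle q_1\rangle=\lambda\langle r_1\rangle,\qquad
\lambda\psi\langle q_2,i,i',p_2\rangle=\lambda\langle r_2\rangle,\\
(d\lambda)\langle p_3\rangle=\lambda s_2\langle r_3\rangle .
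\end{gathered}\label{eq:table}
\end{gather}

\emph{The presentation.} Let $B$ be the dga with the following generators:
\begin{itemize}
\item complementary idempotents $e$ and $e'$, the $s_j$, and $o$;
\item one symbol for each assignment, and one for each loop used in building the seven programs;
\item $\lambda$, $\psi$, $d\lambda$ and $d\psi$.
\end{itemize}
They have the degrees, sources and targets given above, and all but $\lambda$ and $\psi$ are cycles. A composite program stands for the corresponding product of generators. The relations are \eqref{eq:assign}--\eqref{eq:table}, with \eqref{eq:loop} imposed only for the loops that occur, and their differentials. Thus $B$ is finitely presented, and it acts on $A\oplus(W\otimes A)$.

We claim that
\begin{equation}\label{eq:run}
P\,s^xo=s^{P(x)}o
\end{equation}
in $B$, for each program $P$ that occurs. This is clear for the $s_j$, follows from \eqref{eq:assign} for assignments, and passes to composites. For a loop, \eqref{eq:loop} gives
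\[
P^{\#j}s^xo=P^{x_j}P^{\#j}s^{z_jx}o=P^{x_j}P^{\#j}z_js^xo=P^{x_j}s^{z_jx}o,
\]
and the claim follows by induction on the construction of the program.

By \eqref{eq:lambda}, the element $\lambda s^xo\in eBe$ depends only on $x_3$ and $|x|$. Denote it by $\widehat a(x_3,|x|)$. The relations \eqref{eq:psi} give
\begin{equation}\label{eq:psirun}
\begin{aligned}
\psi s^xo&=s_1^{x_4}s_2^{x_5}s_3^{x_6}\,\psi\,s_1^{x_1+x_5}s_2^{x_2+x_4}s_3^{x_3}o\\
&=s_1^{x_4}s_2^{x_5}s_3^{x_6}\,o\;\widehat a(x_3,|x|-x_4+x_5).
\end{aligned}
\end{equation}

Now multiply \eqref{eq:table} on the right by $s^xo$, and use \eqref{eq:run} and \eqref{eq:psirun}. We find that the elements $\widehat a(n,l)$ satisfy every equation listed in the sets $R^1_l$, $R^2_l$ and $R^3_l$. In particular $\widehat a(0,l)=0$, and $a(p,l)=a(r,l)$ implies $\widehat a(p,l)=\widehat a(r,l)$. Also $\widehat a(1,0)=e$. Hence $a(n,l)\mapsto\widehat a(n,l)$ is a well-defined map of dgas $A\to eBe$. It is injective, since $\widehat a(n,l)$ sends $1\in A$ to $a(n,l)$.

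Let $\widehat A$ be its image. The subcomplex $\widehat A+\sum_xs^xo\widehat A$ of $Be$ contains $e$. It is stable under left multiplication by $e$, $e'$, the $s_j$, $o$ and $\lambda$. It is stable under the programs by \eqref{eq:run}, under $\psi$ by \eqref{eq:psirun}, and under $d\lambda$ and $d\psi$ by the Leibniz rule. It therefore equals $Be$, and $eBe=\widehat A\cong A$. \qed

\subsection{Proof of Lemma \ref{lem:simplicial}}\label{app:simplicial}

An $r$-connected map of finite simply connected complexes, with $r\geq1$, is up to homotopy the attachment of finitely many cells of dimension greater than $r$. Indeed, by the relative Hurewicz theorem we can kill the lowest nonzero relative homology group by attaching finitely many cells of that dimension. Once this dimension is large the group is free and is the only one left, and attaching cells along a basis ends the process. So we may build the source from a wedge of copies of $\Delta^2/\partial\Delta^2$, and then the target from the source, by attaching finitely many cells of dimension at least $3$.

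A $1$-reduced simplicial set $X$ becomes a Kan complex after repeatedly filling horns of dimension at least $3$. Any class in $\pi_{q-1}X$ with $q\geq3$ is therefore represented by a map $\partial\Delta^q\to X'$, where $X'$ is obtained from $X$ by finitely many such fillings. Each cell can thus be attached simplicially, and the result remains finite and $1$-reduced.

While we build $L$ from $K$, new $2$-simplices arise only from fillings of $3$-dimensional horns. Such a horn lies in the $2$-skeleton, which by induction is contained in $K$. We adjoin its filling to $K$ as well. This does not change the homotopy type of $K$, and it keeps the two $2$-skeleta equal. \qed

\end{document}
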